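\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dist}{dist}

\title[Localized frames for arbitrary spectral algebras]{Localized frames without inequalities for arbitrary spectral algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

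\begin{document}

\begin{abstract}
Balazs, K\"ohldorfer and Speckbacher characterized the frame property of a localized family by mapping properties of its frame-related operators on co-orbit spaces. They assumed that the reference system is a Riesz basis and that the underlying spectral algebra is uniformly $p$-stable. We prove such a characterization without either assumption. The main step is that, in every spectral algebra, closedness of the range of a matrix on $\ell^p$ does not depend on $p\in(1,\infty)$. This range is optimal: we construct a spectral algebra that is not uniformly $p$-stable, and we determine the algebras for which the characterization extends to $1\le p\le\infty$. For families with enough symmetries, injectivity of the analysis operator on the largest co-orbit space suffices. This contains Gr\"ochenig's injectivity criterion for Gabor frames.
\end{abstract}

\maketitle

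\section{Introduction}

A countable family $\psi=(\psi_k)_{k\in X}$ in a separable Hilbert space $\Hil$ is a \emph{frame} if, for suitable constants $0<A\le B$,
\begin{equation}\label{eq:frame}
A\|f\|^2\le\sum_{k\in X}|\langle f,\psi_k\rangle|^2\le B\|f\|^2,\qquad f\in\Hil .
\end{equation}
The lower estimate is usually the difficult one, and one would like to replace it by a qualitative condition. Gr\"ochenig \cite{Gr07} achieved this for Gabor systems over a lattice with window in the modulation space $M^1(\R^d)$. Among other things, he showed that such a system is a frame as soon as its analysis operator is injective on $M^\infty(\R^d)$.

Balazs, K\"ohldorfer and Speckbacher \cite[Theorem~1]{BKS} found a counterpart in the abstract theory of localized frames \cite{FG05,Gr04}. There, the cross Gram matrix of $\psi$ and a reference system $\varphi$ belongs to a \emph{spectral algebra} $\A$, and the co-orbit spaces $\Hil^p(\varphi)$ take the place of the modulation spaces. Their theorem lists nine conditions equivalent to \eqref{eq:frame}, under two further hypotheses. First, $\varphi$ has to be a Riesz basis, which is an obstacle to applications in Gabor analysis. Second, $\A$ has to be \emph{uniformly $p$-stable}: a matrix in $\A$ that is bounded below on one space $\ell^p(X)$, $1\le p\le\infty$, is bounded below on all of them. Whether every spectral algebra has this property is left open in \cite[Section~2.3]{BKS}.

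Stability results of this kind are known for many concrete classes of matrices. We mention the work of Aldroubi, Baskakov and Krishtal \cite{ABK} on slanted matrices, of Shin and Sun \cite{SS09,SS19} on the Sj\"ostrand class and on graphs of polynomial growth, and of Tessera \cite{Te10} on doubling metric spaces. Versions for redundant systems were obtained for Gabor systems in \cite{GOR} and for coherent systems on homogeneous groups in \cite{GRRV}. These proofs use the geometry of the index set and the off-diagonal decay of the matrix. An abstract spectral algebra comes with neither.

In this article we remove both hypotheses and determine the exponents for which this is possible. We write $C_\psi$, $D_\psi$ and $S_\psi$ for the analysis, synthesis and frame operator, $\widetilde\varphi$ for the canonical dual frame, and $G_{\psi,\varphi}=[\langle\varphi_l,\psi_k\rangle]_{k,l\in X}$. We put $\Ran_p(C_\psi)=C_\psi(\Hil^p(\varphi))$, $\Ran_p(D_\psi)=D_\psi(\ell^p(X))$ and
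\begin{equation}\label{eq:Gamma}
G=G_{\psi,\varphi},\qquad \Pi=G_{\widetilde\varphi,\varphi},\qquad \Gamma=G^*G+I-\Pi .
\end{equation}
Our main result reads as follows.

\begin{theorem}\label{thm:main}
Let $\A$ be any spectral algebra, let $\varphi$ be an intrinsically $\A$-localized frame for $\Hil$, and let $\psi$ be a family in $\Hil$ with $G_{\psi,\varphi}\in\A$. Fix $1<p<\infty$ and $1\le q\le\infty$. The following are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item\label{c1} $\psi$ is a frame for $\Hil$.
\item\label{c2} $S_\psi$ is invertible on $\Hil^q(\varphi)$.
\item\label{c3} $S_\psi$ is surjective on $\Hil^q(\varphi)$.
\item\label{c4} $\Gamma$ is invertible on $\ell^q(X)$.
\item\label{c5} $C_\psi$ is injective on $\Hil^1(\varphi)$ and $\Ran_p(C_\psi)$ is closed.
\item\label{c6} $C_\psi$ is injective on $\Hil^1(\varphi)$ and $\Ran_p(D_\psi)$ is closed.
\item\label{c7} $D_\psi:\ell^p(X)\to\Hil^p(\varphi)$ is surjective.
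\end{enumerate}
If $\varphi$ is a Riesz basis and $\omega_k=\sum_{l\in X}\langle\psi_l,\varphi_k\rangle S_\varphi^{-1/2}\varphi_l$, then $\Gamma$ is the complex conjugate of the Gram matrix of $\omega$, and the list can be continued:
\begin{enumerate}[label=(\arabic*),start=8]
\item\label{c8} $D_\omega:\ell^p(X)\to\Hil^p(\varphi)$ is injective and has closed range.
\item\label{c9} $C_\omega:\Hil^p(\varphi)\to\ell^p(X)$ is surjective.
\item\label{c10} $\omega$ is a Riesz sequence.
\end{enumerate}
Moreover, for every $\varphi$ as above, each of $\Ran_p(C_\psi)$ and $\Ran_p(D_\psi)$ is closed if and only if $\psi$ is a frame for its closed linear span.
\end{theorem}

The restriction on $p$ cannot be dropped, and one can say exactly when it is needed. We call a matrix $A$ \emph{uniformly summable} if its small entries contribute uniformly little to its row and column sums:
\[
\lim_{\eps\to0}\ \sup_{k\in X}\sum_{l\in X}\big(\min\{|A_{k,l}|,\eps\}+\min\{|A_{l,k}|,\eps\}\big)=0 .
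\]
This holds for every matrix in the standard spectral algebras, see Example~\ref{ex:standard}.

\begin{theorem}\label{thm:end}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item If $G_{\psi,\varphi}$ is uniformly summable, then Theorem~\ref{thm:main} also holds for $p=1$ and $p=\infty$.
\item Given a spectral algebra $\A$, Theorem~\ref{thm:main} holds for all $1\le p\le\infty$ and all $\Hil,\varphi,\psi$ if and only if every matrix in $\A$ is uniformly summable.
\item There are a spectral algebra $\A$, an orthonormal basis $\varphi$ and a family $\psi$ with $G_{\psi,\varphi}\in\A$ such that \ref{c5}--\ref{c9} hold for both $p=1$ and $p=\infty$, although $\psi$ is not a frame.
\end{enumerate}
\end{theorem}

Behind these theorems is a result on matrices, which also answers the question from \cite{BKS}.

\begin{theorem}\label{thm:sets}
Let $\A$ be a spectral algebra and $A\in\A$. The set of $p\in[1,\infty]$ for which $A$ has closed range on $\ell^p(X)$ is one of
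\[
\emptyset,\qquad\{1\},\qquad\{\infty\},\qquad\{1,\infty\},\qquad[1,\infty].
\]
So is the set of $p$ for which $A$ is bounded below. Furthermore, $\A$ is inverse-closed in $\B(\ell^p(X))$ for $1<p<\infty$.

There is a spectral algebra in which all five sets occur for both properties, and which is inverse-closed neither in $\B(\ell^1(X))$ nor in $\B(\ell^\infty(X))$.
\end{theorem}

We compare these statements with \cite[Theorem~1]{BKS}.

\begin{itemize}
\item \textbf{Uniform $p$-stability.} Boundedness below for one $p\in(1,\infty)$ always passes to every exponent. The conditions (4)--(7) in \cite{BKS}, however, concern $p=1$ and $p=\infty$. The family in Theorem~\ref{thm:end}(iii) satisfies all four, so that theorem becomes false if its stability hypothesis is simply deleted.
\item \textbf{The reference system.} It may be redundant. The matrix $\Gamma$ then replaces the Gram matrix of the R-dual $\omega$.
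\item \textbf{Closed ranges.} One closed range condition is enough, and injectivity is needed only on the smallest co-orbit space. The closed range condition by itself characterizes frame sequences. For finitely generated shift-invariant systems a result of this type is due to Aldroubi, Sun and Tang \cite{AST}. For general non-injective matrices we have not found it in the literature, even for the Jaffard algebra.
\item \textbf{Gabor frames.} When $\varphi$ and $\psi$ have enough common symmetries, no closed range condition is needed (Theorem~\ref{thm:sym}). This holds for every spectral algebra and includes the criterion from \cite{Gr07} quoted above.
\end{itemize}

The main new tool is Lemma~\ref{lem:majorant}. It says that, relative to a given matrix in $\A$, each nonnegative summable sequence has a slowly varying majorant of comparable $\ell^1$-norm. This serves as a substitute for a growth condition on $X$, and it follows from the axioms of a spectral algebra alone. We use it together with two classical ideas. One is conjugation by slowly varying weights, as in Sturm's work on $L^p$-spectra \cite{St93}. The other is Rubio de Francia's method \cite{RdF} of passing from weighted estimates for one exponent to estimates for another.

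Section~\ref{sec:prelim} collects notation and known facts, and Section~\ref{sec:aux} contains the results on matrices. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorems~\ref{thm:end} and~\ref{thm:sets} in Section~\ref{sec:end}. Section~\ref{sec:gabor} treats characterizations by injectivity alone. In the appendix we verify that the algebra used for the counterexamples is spectral.

\section{Preliminaries and Notation}\label{sec:prelim}

The index set $X$ is countable, $\ell^p=\ell^p(X)$, and $p'$ is the exponent conjugate to $p$. The symbol $\|\cdot\|_p$ denotes both the norm of $\ell^p$ and the operator norm on $\ell^p$. Thus $\|A\|_\infty$ and $\|A\|_1$ are the suprema of the absolute row sums and column sums of $A$. Inequalities, absolute values and complex conjugates of sequences and matrices are meant entrywise. We identify a sequence with the diagonal matrix it defines, and we write $t_+=\max\{t,0\}$.

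Dual spaces are anti-linear. We use the closed range theorem in the following form. A bounded operator $T$ between Banach spaces has closed range if and only if its adjoint $T'$ does, and either of $T,T'$ is surjective if and only if the other is bounded below.

\subsection{Spectral Algebras}

We adopt the definition of \cite{BKS}, which goes back to \cite{FG05}.

\begin{definition}
A \emph{spectral algebra} is a Banach $*$-algebra $\A$ of complex matrices over $X$ that contains the identity matrix and has the following properties.
\begin{enumerate}[label=(A\arabic*)]
\item Every $A\in\A$ is bounded on $\ell^p$ for all $1\le p\le\infty$.
\item If $A\in\A$ is invertible on $\ell^2$, then $A^{-1}\in\A$.
\item If $A\in\A$ and $|B|\le|A|$, then $B\in\A$ and $\|B\|_\A\le\|A\|_\A$.
\end{enumerate}
\end{definition}

By (A3), $\A$ contains all bounded diagonal matrices. Property (A2) extends to pseudo-inverses.

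\begin{proposition}[{\cite{FG05}, see also \cite[Corollary~3.3]{KB26}}]\label{prop:pinv}
If $A\in\A$ has closed range on $\ell^2$, then its Moore--Penrose inverse $A^\dagger$ belongs to $\A$.
\end{proposition}

Let $A\wedge\eps$ be the matrix with entries $\min\{|A_{k,l}|,\eps\}$. We say that $A$ has \emph{uniformly summable rows} if $\|A\wedge\eps\|_\infty\to0$ as $\eps\to0$, and \emph{uniformly summable columns} if $\|A\wedge\eps\|_1\to0$. So $A$ is uniformly summable exactly when both conditions hold.

\begin{example}\label{ex:standard}
If $B$ has at most $N$ nonzero entries in each row, then $\|A\wedge\eps\|_\infty\le N\eps+\|A-B\|_\infty$, and likewise for columns. Hence a matrix over a relatively separated subset of $\R^d$ is uniformly summable if it is a limit of band matrices in $\|\cdot\|_1+\|\cdot\|_\infty$. This covers the Jaffard algebras, the weighted Schur algebras and the Baskakov--Gohberg--Sj\"ostrand algebras listed in \cite[Section~2.3]{BKS}, and therefore also their anisotropic subalgebras.
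\end{example}

\subsection{Localized Frames}

For a Bessel sequence $\psi$ we have $C_\psi f=(\langle f,\psi_k\rangle)_{k\in X}$, $D_\psi c=\sum_kc_k\psi_k$ and $S_\psi=D_\psi C_\psi$. It is a frame for its closed linear span if and only if $C_\psi:\Hil\to\ell^2$ has closed range. It is a frame for $\Hil$ if and only if, in addition, $C_\psi$ is injective, or equivalently $S_\psi$ is invertible \cite{Ch16}. The canonical dual of a frame $\varphi$ is $\widetilde\varphi=(S_\varphi^{-1}\varphi_k)_{k\in X}$.

We write $\psi\sim_\A\varphi$ if $G_{\psi,\varphi}\in\A$, and call $\varphi$ \emph{intrinsically $\A$-localized} if $\varphi\sim_\A\varphi$. Such a frame generates an increasing scale of Banach spaces $\Hil^p(\varphi)$, $1\le p\le\infty$, with norms $\|C_{\widetilde\varphi}f\|_p$ and with $\Hil^2(\varphi)=\Hil$. For $p<\infty$ the space $\Hil^p(\varphi)$ is the completion of the span of $\varphi$, and $\Hil^\infty(\varphi)$ can be identified with the dual of $\Hil^1(\varphi)$. The following facts stem from \cite{BG17,FG05,KB26} and \cite[Sections~2.3 and~3.1]{BKS}. None of them requires a Riesz basis.

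\begin{proposition}\label{prop:facts}
Let $\varphi$ be an intrinsically $\A$-localized frame, let $\psi\sim_\A\varphi$ and $\chi\sim_\A\varphi$, and let $1\le p\le\infty$.
\begin{enumerate}[label=(\alph*)]
\item We have $\widetilde\varphi\sim_\A\varphi$ and $\psi\sim_\A\chi$.
\item The operators $C_\psi:\Hil^p(\varphi)\to\ell^p$ and $D_\psi:\ell^p\to\Hil^p(\varphi)$ are bounded and are compatible for different $p$. They satisfy $C_\psi D_\chi=G_{\psi,\chi}$ on $\ell^p$ and $D_\varphi C_{\widetilde\varphi}=D_{\widetilde\varphi}C_\varphi=I$ on $\Hil^p(\varphi)$.
\item If $p<\infty$, the dual of $\Hil^p(\varphi)$ is $\Hil^{p'}(\varphi)$, and the adjoints of the operators in (b) are $C_\psi'=D_\psi$ and $D_\psi'=C_\psi$.
\end{enumerate}
\end{proposition}

In particular, the three matrices in \eqref{eq:Gamma} lie in $\A$. The matrix $\Pi=C_{\widetilde\varphi}D_\varphi=C_\varphi D_{\widetilde\varphi}$ is a self-adjoint projection, and $G\Pi=G$. By (b), the maps
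\begin{equation}\label{eq:iso}
C_\varphi,\ C_{\widetilde\varphi}:\Hil^p(\varphi)\to\Pi\ell^p,\qquad D_\varphi:\Pi\ell^p\to\Hil^p(\varphi)
\end{equation}
are isomorphisms.

\section{Auxiliary Results}\label{sec:aux}

In this section $\A$ is an arbitrary spectral algebra.

\subsection{Spectral Radii}

We start with a standard interpolation argument, compare \cite{Ba87}. Let $r_p(A)$ be the spectral radius of $A$ on $\ell^p$.

\begin{lemma}\label{lem:radius}
If $A\in\A$, then $r_p(A)=r_2(A)$ for all $1\le p\le\infty$.
\end{lemma}

\begin{proof}
By (A1) and (A2), the spectrum of $A$ on any $\ell^p$ is contained in its spectrum on $\ell^2$. Hence $r_p(A)\le r_2(A)$ and $r_{p'}(A)\le r_2(A)$. The Riesz--Thorin theorem, applied to the powers of $A$, gives $r_2(A)^2\le r_p(A)r_{p'}(A)$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem:positive}
Let $A\in\A$ be positive semidefinite on $\ell^2$. If $A$ is surjective on $\ell^q$ for some $1\le q\le\infty$, then $A$ is invertible in $\A$.
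\end{lemma}

\begin{proof}
Since $A=A^*$, duality yields $\lambda>0$ with $\|Ac\|_{q'}\ge\lambda\|c\|_{q'}$ for all $c\in\ell^{q'}$. For $0<t<\lambda/2$ the self-adjoint matrix $R_t=(A+tI)^{-1}$ belongs to $\A$, and Lemma~\ref{lem:radius} gives
\[
\|R_t\|_2=r_2(R_t)\le\|R_t\|_{q'}\le2/\lambda .
\]
Letting $t\to0$ shows that $A$ is bounded below, hence invertible, on $\ell^2$. Now apply (A2).
\end{proof}

\subsection{Slowly Varying Majorants}

The next lemma plays the role of the Rubio de Francia algorithm. The usual geometric series in a maximal operator gives a constant comparable to the norm of that operator, whereas we need an arbitrarily small $\eps$. We therefore solve a Bellman equation and linearize it by a stationary optimal policy, as in discounted dynamic programming \cite{Bl65}. Solidity ensures that the resulting matrix is in $\A$.

\begin{lemma}\label{lem:majorant}
Let $P\in\A$ have nonnegative entries and $\|P\|_\infty\le1$, and let $\eps>0$. There is a constant $C=C(P,\eps)$ such that every nonnegative $f\in\ell^1$ has a majorant $g\ge f$ with $\|g\|_1\le C\|f\|_1$ and
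\begin{equation}\label{eq:slow}
\sum_{l\in X}P_{k,l}\,(g_l-g_k)_+\le\eps\,g_k,\qquad k\in X .
\end{equation}
\end{lemma}

\begin{proof}
The diagonal of $P$ does not enter \eqref{eq:slow}. After increasing it, we may assume that every row of $P$ has sum $1$. Put $\rho=(1+\eps)^{-1}$. For bounded $g\ge0$ define
\[
(Mg)_k=\sum_{l\in X}P_{k,l}\max\{g_k,g_l\}=g_k+\sum_{l\in X}P_{k,l}(g_l-g_k)_+ .
\]
The map $M$ is monotone, positively homogeneous and $1$-Lipschitz for the supremum norm. By the contraction principle, for each bounded $f\ge0$ the equation
\begin{equation}\label{eq:bellman}
g=f+\rho Mg
\end{equation}
has a unique bounded nonnegative solution $g=Rf$. It is the limit of the iteration started at $0$, so $R$ is monotone and positively homogeneous as well. Equation \eqref{eq:bellman} gives $g\ge f$ and $Mg\le(1+\eps)g$, which is \eqref{eq:slow}.

Next we show that $g=Rf$ is summable whenever $f$ is. Define a matrix $K$, depending on $g$, by
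\[
K_{k,l}=\begin{cases}
P_{k,l}&\text{if }g_l>g_k,\\[2pt]
\sum_{j:\,g_j\le g_k}P_{k,j}&\text{if }l=k,\\[2pt]
0&\text{otherwise.}
\end{cases}
\]
Then $Mg=Kg$, so $(I-\rho K)g=f$ in $\ell^\infty$. Since $0\le K\le P+I$, we have $K\in\A$ by (A3). The rows of $K$ have sum $1$, and Lemma~\ref{lem:radius} gives $r_2(K)=r_\infty(K)\le1$. By (A2), $I-\rho K$ is invertible in $\A$. Consequently $g=(I-\rho K)^{-1}f\in\ell^1$.

Finally, suppose that no constant $C$ works. Then there are $f^{(n)}\ge0$ with $\|f^{(n)}\|_1=1$ and $\|Rf^{(n)}\|_1\ge4^n$. The sequence $f=\sum_n2^{-n}f^{(n)}$ is summable, and $Rf\ge2^{-n}Rf^{(n)}$. Thus $\|Rf\|_1\ge2^n$ for every $n$, which contradicts the previous paragraph.
\end{proof}

\begin{remark}
The lemma is an abstract form of subexponential growth. Suppose that $X$ is a connected graph of maximal degree $D$ whose adjacency matrix is in $\A$. Let $P$ be this matrix divided by $D$, and take $f=\delta_o$. Then \eqref{eq:slow} forces $g_k\ge(1+D\eps)^{-\dist(o,k)}$. So every ball of radius $n$ has at most $C(P,\eps)(1+D\eps)^n$ points.
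\end{remark}

Although \eqref{eq:slow} is one-sided and holds only on average, it suffices to control conjugation.

\begin{lemma}\label{lem:conj}
Let $A$ be a matrix such that $P=|A|+|A^*|$ satisfies $\|P\|_\infty\le1$. Let $g$ be a strictly positive sequence satisfying \eqref{eq:slow}. For $2\le p\le\infty$ and $0\le t\le\frac12$,
\[
\|g^{-t}Ag^{t}-A\|_p\le\eps^{1/p'}+\eps^{1/p}\,\|A\wedge\eps\|_\infty^{1/p'} .
\]
\end{lemma}

\begin{proof}
Put $U_{k,l}=P_{k,l}(g_l/g_k-1)_+$. Then $\|U\|_\infty\le\eps$ by \eqref{eq:slow}, and $\|P\|_1\le1$ because $P$ is symmetric. The entries of $g^{-t}Ag^t-A$ have modulus $|A_{k,l}|\,|(g_l/g_k)^t-1|$. We split this nonnegative matrix as $E^++E^-$, where $E^+$ is supported on $\{g_l>g_k\}$ and $E^-$ on $\{g_l<g_k\}$.

Since $t\le1/p'\le1$, we have $x^t-1\le x^{1/p'}-1\le(x-1)^{1/p'}$ for $x\ge1$. Hence $E^+_{k,l}\le U_{k,l}^{1/p'}P_{k,l}^{1/p}$. For $p<\infty$, H\"older's inequality gives
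\[
\sum_k|(E^+c)_k|^p\le\sum_k\Big(\sum_lU_{k,l}\Big)^{p/p'}\sum_lP_{k,l}|c_l|^p\le\eps^{p/p'}\|c\|_p^p .
\]
For $p=\infty$ we have $E^+\le U$. In both cases $\|E^+\|_p\le\eps^{1/p'}$.

Similarly, $1-x^{-t}\le\min\{1,x-1\}$ for $x\ge1$. Hence $E^-_{k,l}\le\min\{|A_{k,l}|,U_{l,k}\}$. It follows that $\|E^-\|_1\le\eps$ and $E^-\le A\wedge\eps$. Interpolation yields $\|E^-\|_p\le\eps^{1/p}\|A\wedge\eps\|_\infty^{1/p'}$.
\end{proof}

\subsection{Closed Ranges}

The \emph{reduced minimum modulus} $\gamma(T)$ of a bounded operator $T\ne0$ on a Banach space is the largest $\gamma\ge0$ such that $\|Tx\|\ge\gamma\dist(x,\Ker T)$ for all $x$. It is positive if and only if $T$ has closed range \cite[Section~IV.5]{Ka76}. For invertible $V$, the definition gives
\begin{equation}\label{eq:similar}
\gamma(VTV^{-1})\ge\frac{\gamma(T)}{\|V\|\,\|V^{-1}\|}.
\end{equation}
A small perturbation can make $\gamma$ drop to zero, but it cannot make it drop halfway.

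\begin{lemma}\label{lem:gap}
If $\gamma(T)>0$ and $\|B-T\|\le\gamma(T)/10$, then $\gamma(B)\ne\gamma(T)/2$.
\end{lemma}

\begin{proof}
Normalize $\gamma(T)=1$ and suppose that $\gamma(B)=\frac12$. For any $x$ and any $y\in\Ker T$,
\[
\dist(x,\Ker B)\le\|x-y\|+2\|By\|\le\|x-y\|+\tfrac15\|y\|\le\tfrac65\|x-y\|+\tfrac15\|x\| .
\]
The infimum of $\|x-y\|$ over such $y$ is at most $\|Tx\|\le\|Bx\|+\frac1{10}\|x\|$. Therefore
\[
\dist(x,\Ker B)\le\tfrac65\|Bx\|+\tfrac8{25}\|x\| .
\]
Taking the infimum over the coset $x+\Ker B$ gives $\frac{17}{25}\dist(x,\Ker B)\le\frac65\|Bx\|$. So $\gamma(B)\ge\frac{17}{30}>\frac12$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:closed}
Let $A\in\A$ have closed range on $\ell^p$, and assume one of the following:
\begin{itemize}
\item $1<p<\infty$;
\item $p=\infty$ and $A$ has uniformly summable rows;
\item $p=1$ and $A$ has uniformly summable columns.
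\end{itemize}
Then $A$ has closed range on $\ell^q$ for every $1\le q\le\infty$, and $A^\dagger\in\A$. If, in addition, $A$ is injective on $\ell^1$, then $A^\dagger A=I$.
\end{theorem}

\begin{proof}
It is enough to show that $A$ has closed range on $\ell^2$. Indeed, Proposition~\ref{prop:pinv} then gives $A^\dagger\in\A$. Since $AA^\dagger A=A$, the range of $A$ on $\ell^q$ equals that of the bounded projection $AA^\dagger$, so it is closed. The columns of $I-A^\dagger A$ lie in the kernel of $A$ on $\ell^1$, which proves the last assertion.

If $p<2$, the closed range theorem allows us to replace $(A,p)$ by $(A^*,p')$. So let $2<p\le\infty$ and put $s=\frac12-\frac1p$. We may assume that $A\ne0$ and, after scaling, that $P=|A|+|A^*|\in\A$ satisfies $\|P\|_\infty\le1$. Let $\gamma>0$ be the reduced minimum modulus of $A$ on $\ell^p$. Choose $\eps>0$ with
\[
\eps^{1/p'}+\eps^{1/p}\|A\wedge\eps\|_\infty^{1/p'}\le\gamma/10 .
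\]
For $p<\infty$ this is possible since $\|A\wedge\eps\|_\infty\le1$, and for $p=\infty$ it is possible by hypothesis. Let $C=C(P,\eps)$ be the constant from Lemma~\ref{lem:majorant}.

Let $b=Ac\neq0$ with $c\in\ell^2$. We shall find $u\in\ell^2$ with
\begin{equation}\label{eq:goal}
Au=b,\qquad\|u\|_2\le\frac{2\sqrt C}{\gamma}\,\|b\|_2 ,
\end{equation}
which implies that the range is closed. Lemma~\ref{lem:majorant} provides $g\ge|b|^2$ that satisfies \eqref{eq:slow} and $\|g\|_1\le C\|b\|_2^2$. For $0<\tau\le1$ the sequence $h=g+\tau$ also satisfies \eqref{eq:slow}, and both $h$ and $1/h$ are bounded.

Consider the operators $A_t=h^{-t}Ah^t$ on $\ell^p$ for $0\le t\le s$. The function $t\mapsto\gamma(A_t)$ is continuous by \eqref{eq:similar}, and its value at $0$ is $\gamma$. By Lemmas~\ref{lem:conj} and~\ref{lem:gap} it never takes the value $\gamma/2$. Hence $\gamma(A_s)>\gamma/2$.

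Since $\ell^2\subset\ell^p$, the sequence $h^{-s}b=A_s(h^{-s}c)$ lies in the range of $A_s$ on $\ell^p$. Thus there is $u^\tau\in\ell^p$ with
\[
Au^\tau=b,\qquad\|h^{-s}u^\tau\|_p\le\frac2\gamma\,\|h^{-s}b\|_p\le\frac2\gamma\,\|g\|_1^{1/p}.
\]
In the last step we used $h^{-s}|b|\le h^{-s}g^{1/2}\le g^{1/p}$, where $g^{1/p}$ means $1$ if $p=\infty$. For finite $F\subset X$, H\"older's inequality with $\frac12=\frac1p+s$ yields
\begin{equation}\label{eq:local}
\Big(\sum_{k\in F}|u^\tau_k|^2\Big)^{1/2}\le\|h^{-s}u^\tau\|_p\Big(\sum_{k\in F}h_k\Big)^{s}\le\frac2\gamma\,\|g\|_1^{1/p}\big(\|g\|_1+\tau\,\#F\big)^s .
\end{equation}
Taking singletons for $F$ shows that the $u^\tau$ are uniformly bounded. So they converge pointwise to some $u$ along a sequence $\tau\to0$. The rows of $A$ are summable, so $Au=b$ by dominated convergence. Finally, \eqref{eq:local} gives $\|u\|_2\le\frac2\gamma\|g\|_1^{1/2}$, and \eqref{eq:goal} follows.
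\end{proof}

In particular, a spectral algebra consisting of uniformly summable matrices is uniformly $p$-stable. By Example~\ref{ex:standard}, this applies to all the algebras treated case by case in the appendix of \cite{BKS}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\begin{proof}
We prove Theorem~\ref{thm:end}(i) at the same time. So let $1\le p\le\infty$, and assume that $G$ is uniformly summable if $p\in\{1,\infty\}$. Then Theorem~\ref{thm:closed} applies to $G$ with each of the exponents $p$, $p'$ and $2$.

We begin with the last assertion. For every $r$ we have $G=C_\psi D_\varphi$ on $\ell^r$, and $D_\varphi$ maps $\ell^r$ onto $\Hil^r(\varphi)$. Hence $\Ran_r(C_\psi)=G\ell^r$. By Theorem~\ref{thm:closed}, each of $\Ran_p(C_\psi)$ and $\Ran_{p'}(C_\psi)$ is closed if and only if $\Ran_2(C_\psi)$ is, that is, if and only if $\psi$ is a frame for its closed span. By Proposition~\ref{prop:facts}(c), $\Ran_p(D_\psi)$ is closed if and only if $\Ran_{p'}(C_\psi)$ is. This proves the last assertion, and also \ref{c5}$\Leftrightarrow$\ref{c6}.
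\medskip

\textbf{\ref{c1}$\Leftrightarrow$\ref{c2}$\Leftrightarrow$\ref{c3}$\Leftrightarrow$\ref{c4}:} The matrix $\Gamma\in\A$ is positive semidefinite and commutes with $\Pi$. It is the identity on $(I-\Pi)\ell^q$ and equals $C_\varphi S_\psi D_\varphi$ on $\Pi\ell^q$. By \eqref{eq:iso}, $S_\psi$ is invertible (surjective) on $\Hil^q(\varphi)$ if and only if $\Gamma$ is invertible (surjective) on $\ell^q$. By Lemma~\ref{lem:positive}, each of these properties is equivalent to the invertibility of $\Gamma$ in $\A$. In particular they do not depend on $q$. For $q=2$, condition \ref{c2} is equivalent to \ref{c1}.
\medskip

\textbf{\ref{c1}$\Rightarrow$\ref{c7}:} By what we have just shown, $S_\psi=D_\psi C_\psi$ is invertible on $\Hil^p(\varphi)$. So $D_\psi$ is surjective.
\medskip

\textbf{\ref{c7}$\Rightarrow$\ref{c6}:} The range of $D_\psi$ is the whole space and thus closed. By duality, $C_\psi$ is injective on $\Hil^{p'}(\varphi)\supseteq\Hil^1(\varphi)$.
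\medskip

\textbf{\ref{c5}$\Rightarrow$\ref{c1}:} We already know that $\Ran_2(C_\psi)$ is closed, so it remains to prove injectivity on $\Hil$. The orthogonal projection $Q=I-G^\dagger G$ onto the kernel of $G$ in $\ell^2$ belongs to $\A$. For each $k$, the vector $D_\varphi Q\delta_k$ therefore lies in $\Hil^1(\varphi)$. It is annihilated by $C_\psi$, so it vanishes. Hence $D_\varphi Q=0$ on $\ell^2$. If $f\in\Hil$ and $C_\psi f=0$, write $f=D_\varphi c$ with $c\in\ell^2$. Then $Gc=0$, and so $f=D_\varphi Qc=0$.
\medskip

\textbf{\ref{c1}$\Leftrightarrow$\ref{c8}$\Leftrightarrow$\ref{c9}$\Leftrightarrow$\ref{c10}:} Let $\varphi$ be a Riesz basis. Then $\Pi=I$, and the vectors $e_l=S_\varphi^{-1/2}\varphi_l$ form an orthonormal basis. From $\omega_k=\sum_l\overline{G_{l,k}}\,e_l$ we obtain
\[
G_{\omega,\omega}=\overline{G^*G}=\overline\Gamma,\qquad G_{\varphi,\omega}=G_{\varphi,\varphi}^{1/2}\,\overline G,\qquad G_{\widetilde\varphi,\omega}=G_{\varphi,\varphi}^{-1/2}\,\overline G .
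\]
The holomorphic functional calculus gives $G_{\varphi,\varphi}^{\pm1/2}\in\A$, see \cite[Section~3.1]{BKS}. Thus $\omega\sim_\A\varphi$, and for every $r$ the operator $D_\omega:\ell^r\to\Hil^r(\varphi)$ is bounded below if and only if $G$ is bounded below on $\ell^r$. Conditions \ref{c8}, \ref{c9} and \ref{c10} therefore say that $G$ is bounded below on $\ell^p$, $\ell^{p'}$ and $\ell^2$, respectively. By Theorem~\ref{thm:closed}, each of them holds if and only if $G$ has a left inverse in $\A$. Since $D_\varphi:\ell^2\to\Hil$ is an isomorphism, $G=C_\psi D_\varphi$ is bounded below on $\ell^2$ exactly when \ref{c1} holds.
\end{proof}

\section{The Endpoint Exponents}\label{sec:end}

We now construct the algebra for the counterexamples. Let $X$ be the disjoint union of finite sets $X_{n,m}$ ($n\ge1$, $m\in\Z$), called \emph{cells}, with
\[
\#X_{n,m}=\begin{cases}1&\text{if }m<0,\\ n&\text{if }m=0,\\ n^2&\text{if }m>0.\end{cases}
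\]
For $k\in X_{n,m}$ write $n_k=n$, $m_k=m$ and $N_k=\#X_{n,m}$. Let $\E$ consist of all matrices $A$ for which there are $d\ge0$ and a nonnegative $a\in\ell^1(\Z)$ with
\begin{equation}\label{eq:envelope}
|A_{k,l}|\le d\,\delta_{k,l}+\delta_{n_k,n_l}\,\frac{a(m_k-m_l)}{\max\{N_k,N_l\}},\qquad k,l\in X .
\end{equation}
We call $(d,a)$ an \emph{envelope} of $A$, and let $\|A\|_\E$ be the infimum of $d+\|a\|_1$ over all envelopes. The next statement is proved in the appendix.

\begin{proposition}\label{prop:E}
$\E$ is a spectral algebra.
\end{proposition}

\begin{example}\label{ex:shifts}
Let $V_{m',m}$ be the matrix whose $(k,l)$ entry is $1/\max\{N_k,N_l\}$ if $n_k=n_l$, $m_k=m'$ and $m_l=m$, and is $0$ otherwise. The matrix $E=\sum_mV_{m,m}$ averages over each cell, so it is a contractive projection on every $\ell^p$. Here and below, sums are taken entrywise. Define $A_1,A_2\in\E$ by
\[
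A_1=I-E+\sum_{m\in\Z}V_{m+1,m},\qquad A_2=I-E+\sum_{m\ge0}V_{m+1,m}+\sum_{m\le0}V_{m-1,m}.
\]
The matrices $A_1$, $A_1^*$ and $A_2$ commute with $E$ and act as the identity on its kernel. So only their action on $E\ell^p$ matters.

Let $e_{n,m}$ be the indicator function of $X_{n,m}$, normalized in $\ell^p$. These vectors identify $E\ell^p$ isometrically with $\ell^p(\N\times\Z)$. If $N=\#X_{n,m}$ and $N'=\#X_{n,m'}$, then
\[
V_{m',m}\,e_{n,m}=\frac{N^{1/p'}(N')^{1/p}}{\max\{N,N'\}}\,e_{n,m'} .
\]
The factor is $1$ if $N'=N$, it is $n^{-1/p'}$ if $N'=nN$, and it is $n^{-1/p}$ if $N'=N/n$. We obtain the following.
\begin{enumerate}[label=(\alph*)]
\item For each $n$, $A_1$ acts as a bilateral shift with two weights $n^{-1/p'}$ and all other weights $1$. So $A_1$ is invertible on $\ell^1$, and it is not bounded below on $\ell^p$ for $p>1$.
\item For $A_1^*$ the two exceptional weights are $n^{-1/p}$. So $A_1^*$ is invertible on $\ell^\infty$, and it is not bounded below on $\ell^p$ for $p<\infty$.
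\item $A_2$ maps $e_{n,m}$ to $e_{n,m+1}$ for $m>0$ and to $e_{n,m-1}$ for $m<0$, while
\[
A_2e_{n,0}=n^{-1/p'}e_{n,1}+n^{-1/p}e_{n,-1}.
\]
These images have disjoint supports. Hence $A_2$ is bounded below on $\ell^p$ if and only if $p\in\{1,\infty\}$.
\end{enumerate}
All three matrices are injective on every $\ell^p$. So they have closed range exactly when they are bounded below.
\end{example}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sets}}]
By Theorem~\ref{thm:closed}, either set of exponents equals $[1,\infty]$ as soon as it meets $(1,\infty)$. If $A$ is invertible on $\ell^p$ with $1<p<\infty$, the same theorem gives a left inverse in $\A$, which must be $A^{-1}$.

In $\E$, the matrices $A_1$, $A_1^*$, $A_2$ and $I$ realize the four nonempty sets. A diagonal matrix with nonzero entries tending to $0$ realizes the empty set. The inverses of $A_1$ on $\ell^1$ and of $A_1^*$ on $\ell^\infty$ are not in $\E$, because neither matrix is invertible on $\ell^2$.
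\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:end}}]
Part (i) was shown in Section~\ref{sec:main}, and it gives the sufficiency in (ii).

For the necessity we find inside $\A$ a variant of an example of Tessera \cite[Section~1.1]{Te10}. Suppose that some $A\in\A$ is not uniformly summable. Passing to $A^*$ if necessary, we obtain $\eta>0$ with $\|A\wedge\eps\|_1>2\eta$ for all $\eps>0$. We choose inductively distinct points $l_n\in X$, pairwise disjoint finite sets $F_n\subset X$, and sequences $v^{(n)}$ supported in $F_n$, such that
\[
0\le v^{(n)}_k\le\min\{|A_{k,l_n}|,1/n\},\qquad\|v^{(n)}\|_1=\eta .
\]
Assume that this has been done for all $j<n$, and put $F=\bigcup_{j<n}F_j$. Take $\eps\le1/n$ so small that $\eps\,\#F<\eta$ and $\sum_k\min\{|A_{k,l_j}|,\eps\}<2\eta$ for $j<n$. This is possible by dominated convergence. Some column $l_n$ of $A\wedge\eps$ has sum greater than $2\eta$. It differs from the earlier $l_j$, and its sum outside $F$ exceeds $\eta$. Restricting it to a suitable finite set $F_n\subset X\setminus F$ and scaling it down gives $v^{(n)}$.

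Let $Y=\{l_n:n\ge1\}$ and $\Hil=\ell^2(Y)$. Put $\varphi_k=\delta_k$ for $k\in Y$ and $\psi_k=v^{(n)}_k\delta_{l_n}$ for $k\in F_n$, and let all remaining $\varphi_k$ and $\psi_k$ be zero. Then $\varphi$ is an intrinsically $\A$-localized Parseval frame with $\Hil^1(\varphi)=\ell^1(Y)$. Also $\psi\sim_\A\varphi$, because $|G_{\psi,\varphi}|\le|A|$. We have $\|C_\psi f\|_1=\eta\|f\|_1$, so \ref{c5} holds with $p=1$. But $\|C_\psi\delta_{l_n}\|_2^2\le\eta/n$, so $\psi$ is not a frame. This proves (ii).

For (iii), take $\A=\E$, $\Hil=\ell^2(X)$, $\varphi_k=\delta_k$ and $\psi_k=A_2^*\delta_k$. Then $\Hil^p(\varphi)=\ell^p$ and $G_{\psi,\varphi}=A_2$. Since $A_2$ is real,
\[
C_\psi=D_\omega=A_2,\qquad D_\psi=C_\omega=A_2^* .
\]
By Example~\ref{ex:shifts}(c), $A_2$ is bounded below on $\ell^1$ and $\ell^\infty$. Hence $A_2^*$ is surjective on both spaces. So \ref{c5}--\ref{c9} hold for $p=1$ and $p=\infty$, and so do conditions (4)--(7) of \cite[Theorem~1]{BKS}. As $A_2$ is not bounded below on $\ell^2$, the family $\psi$ is not a frame.
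\end{proof}

\section{A Comparison to the Gabor Setting}\label{sec:gabor}

In general, injectivity of $C_\psi$ on $\Hil^\infty(\varphi)$ does not imply the frame property. The family $(\widetilde\varphi_k/k)_{k\in\N}$ from \cite[Section~5]{BKS} is a counterexample. We show that symmetry rules out such examples. The compactness argument is Beurling's method of weak limits, which was applied to Gabor systems in \cite{GOR}.

By a \emph{symmetry} of $(\varphi,\psi)$ we mean a permutation $\sigma$ of $X$ for which there are a unitary operator $U$ on $\Hil$ and scalars $\alpha_k,\beta_k$ of modulus one with
\[
U\varphi_k=\alpha_k\varphi_{\sigma(k)},\qquad U\psi_k=\beta_k\psi_{\sigma(k)},\qquad k\in X .
\]
The symmetries form a group.

\begin{theorem}\label{thm:sym}
Let $\A$, $\varphi$ and $\psi$ be as in Theorem~\ref{thm:main}. Assume that the symmetry group of $(\varphi,\psi)$ has finitely many orbits in $X$. The following are equivalent.
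\begin{enumerate}[label=(\alph*)]
\item $\psi$ is a frame for $\Hil$.
\item $S_\psi$ is injective on $\Hil^\infty(\varphi)$.
\item $C_\psi$ is injective on $\Hil^\infty(\varphi)$.
\item The linear span of $\psi$ is dense in $\Hil^1(\varphi)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{thm:main} gives (a)$\Rightarrow$(b). The implication (b)$\Rightarrow$(c) is trivial, and (c)$\Leftrightarrow$(d) holds by duality. We prove (c)$\Rightarrow$(a).

The operator $U$ belonging to a symmetry $\sigma$ commutes with $S_\varphi$, so $U\widetilde\varphi_k=\alpha_k\widetilde\varphi_{\sigma(k)}$. Therefore
\begin{equation}\label{eq:cov}
G_{k,l}=\overline{\beta_k}\,\alpha_l\,G_{\sigma(k),\sigma(l)},\qquad\Pi_{k,l}=\overline{\alpha_k}\,\alpha_l\,\Pi_{\sigma(k),\sigma(l)} .
\end{equation}
Up to rearrangement, $|G|$ thus has only finitely many different rows and columns. Hence $G$ is uniformly summable.

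Suppose that $\psi$ is not a frame. By Theorem~\ref{thm:end}(i), $C_\psi$ is not bounded below on $\Hil^\infty(\varphi)$. In view of \eqref{eq:iso}, there are $c^{(n)}\in\ell^\infty$ with
\begin{equation}\label{eq:approx}
\|c^{(n)}\|_\infty=1,\qquad\Pi c^{(n)}=c^{(n)},\qquad\|Gc^{(n)}\|_\infty\to0 .
\end{equation}
By \eqref{eq:cov}, these properties persist if each $c^{(n)}$ is replaced by $(\overline{\alpha_l}\,c^{(n)}_{\sigma(l)})_{l\in X}$, for a symmetry $\sigma$ that may depend on $n$. So we may assume that $\max_{k\in F}|c^{(n)}_k|\ge\frac12$, where $F$ is a fixed finite set meeting every orbit. A subsequence then converges pointwise to some $c\ne0$. Dominated convergence gives $\Pi c=c$ and $Gc=0$. Thus $D_\varphi c$ is a nonzero element of $\Hil^\infty(\varphi)$ in the kernel of $C_\psi$.
\end{proof}

\begin{example}
Let $\pi(z)$, $z\in\R^{2d}$, denote the time-frequency shifts. Let $g\in M^1(\R^d)$, let $g_0$ be the Gaussian, and let $\Lambda\subset\R^{2d}$ be a full-rank lattice. For a large integer $N$ and $X=N^{-1}\Lambda$, the family $\varphi=(\pi(k)g_0)_{k\in X}$ is a frame for $L^2(\R^d)$ whose co-orbit spaces are the modulation spaces $M^p(\R^d)$, see \cite{Gr01,FG05}. Put $\psi_k=\pi(k)g$ for $k\in\Lambda$ and $\psi_k=0$ for $k\in X\setminus\Lambda$.

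The sequences $(\langle g_0,\pi(k)g_0\rangle)_{k\in X}$ and $(\langle g_0,\pi(k)g\rangle)_{k\in X}$ are summable. So $G_{\varphi,\varphi}$ and $G_{\psi,\varphi}$ lie in the unweighted Baskakov--Gohberg--Sj\"ostrand algebra over $X\cong\Z^{2d}$. Translation by $\lambda\in\Lambda$ is a symmetry, with $U=\pi(\lambda)$, and these translations have $N^{2d}$ orbits. By Theorem~\ref{thm:sym}, $(\pi(\lambda)g)_{\lambda\in\Lambda}$ is a frame if and only if its analysis operator is injective on $M^\infty(\R^d)$. This is the criterion of \cite{Gr07}. The argument does not use Ron--Shen duality, and it does not recover the conditions in \cite{Gr07} that involve the adjoint lattice.
\end{example}

Without symmetries, injectivity still suffices if it is tested on a larger index set. The following formulation is modelled on the limit operators of \cite{SW17}. Fix a free ultrafilter $\U$ on $\N$. Let $\widehat X$ be the set of sequences in $X$, modulo equality on a member of $\U$. For $A\in\A$ and a bounded sequence $(c^{(n)})$ in $\ell^\infty$, define
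\[
\widehat A_{[k_n],[l_n]}=\lim_\U A_{k_n,l_n},\qquad\widehat c_{[k_n]}=\lim_\U c^{(n)}_{k_n}.
\]
Finitely many distinct classes have distinct $n$-th terms for all $n$ in a member of $\U$. Hence the absolute row sums of $\widehat A$ are at most $\|A\|_\infty$, and $\widehat A$ acts on $\ell^\infty(\widehat X)$.

\begin{theorem}
In the setting of Theorem~\ref{thm:main}, assume that every matrix in $\A$ is uniformly summable. Then $\psi$ is a frame if and only if $c=0$ is the only $c\in\ell^\infty(\widehat X)$ with $\widehat\Pi c=c$ and $\widehat Gc=0$.
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eq:limit}
\lim_\U\,(Ac^{(n)})_{k_n}=(\widehat A\,\widehat c\,)_{[k_n]},\qquad A\in\A .
\end{equation}
This is trivial for finite $X$. Otherwise let $l_n^1,\dots,l_n^J$ be the positions of $J$ entries of largest modulus in row $k_n$. The other entries of this row have modulus at most $\eps_J=\|A\|_\infty/J$, so their absolute sum is at most $\|A\wedge\eps_J\|_\infty$. The same bound then holds for row $[k_n]$ of $\widehat A$ outside the columns $[l^1_n],\dots,[l_n^J]$. Thus the two sides of \eqref{eq:limit} differ by at most $2\|A\wedge\eps_J\|_\infty\sup_n\|c^{(n)}\|_\infty$, which tends to $0$ as $J\to\infty$. Taking $c^{(n)}=B\delta_{l_n}$ in \eqref{eq:limit}, we see that $\widehat{AB}=\widehat A\widehat B$ for $A,B\in\A$.

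If $\psi$ is a frame, then $\Gamma$ is invertible in $\A$, so $\widehat\Gamma$ is invertible. Every $c$ as in the statement satisfies $\widehat\Gamma c=0$ and hence vanishes. If $\psi$ is not a frame, Theorem~\ref{thm:end}(i) provides a sequence as in \eqref{eq:approx}. Then $\widehat c\ne0$, and \eqref{eq:limit} gives $\widehat\Pi\widehat c=\widehat c$ and $\widehat G\widehat c=0$.
\end{proof}

\section*{Appendix}

The proof of Proposition~\ref{prop:E} uses the operator-valued form of Wiener's lemma for convolution-dominated matrices.

\begin{theorem}[{\cite{Bas90}, see also \cite{KB25}}]\label{thm:wiener}
Let $\mathcal K$ be a separable Hilbert space and let $T=[T_{m,m'}]$ be an invertible operator on $\ell^2(\Z;\mathcal K)$. If $\|T_{m,m'}\|\le a(m-m')$ for some $a\in\ell^1(\Z)$, then $\|(T^{-1})_{m,m'}\|\le b(m-m')$ for some $b\in\ell^1(\Z)$.
\end{theorem}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:E}}]
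\emph{(1) The algebra properties.} Summing \eqref{eq:envelope} cell by cell gives $\|A\|_1,\|A\|_\infty\le\|A\|_\E$, and (A1) follows. Solidity and $\|A^*\|_\E=\|A\|_\E$ are clear. Envelopes can be added, so absolutely convergent series converge and $\E$ is complete. For all $j,k,l\in X$,
\[
\frac{N_j}{\max\{N_k,N_j\}\max\{N_j,N_l\}}\le\frac1{\max\{N_k,N_l\}} .
\]
Hence the product of matrices with envelopes $(d,a)$ and $(d',a')$ has the envelope $(dd',\,da'+d'a+a*a')$. Thus $\E$ is a Banach $*$-algebra.

It remains to check (A2). Let $A$ have envelope $(d,a)$ and be invertible on $\ell^2$, with inverse $B$. Write $A=D_0+T_0$, where $D_0$ is diagonal with entries of modulus at most $d$, and $T_0$ has envelope $(0,a)$. Both $A$ and $B$ are direct sums over $n$ of operators $A^{(n)}$ and $B^{(n)}$ on $\ell^2(\bigcup_mX_{n,m})$. Put
\[
\theta(N,N')=\Big(\frac{\min\{N,N'\}}{\max\{N,N'\}}\Big)^{1/2}=\frac{\sqrt{NN'}}{\max\{N,N'\}},
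\]
and note that $\theta(N,N')\,\theta(N',N'')\le\theta(N,N'')$.
\medskip

\emph{(2) The blocks of $B$.} Consider two cells $X_{n,m}$ and $X_{n,m'}$ of sizes $N$ and $N'$. The Hilbert--Schmidt bound shows that the corresponding block of $T_0$ has norm at most $a(m-m')\,\theta(N,N')$. Let $W$ be the diagonal matrix with entries $N_k^{1/2}$. It follows that the blocks of $WAW^{-1}$ and $W^{-1}AW$ have norm at most $d\,\delta_{m,m'}+a(m-m')$. In particular both matrices are bounded on $\ell^2$. We claim that they are invertible.

Group the cells according to $m<0$, $m=0$ and $m>0$. Then $A^{(n)}$ becomes an operator matrix $[A^{(n)}_{ij}]_{i,j=0}^2$, where the cells of group $i$ have size $n^i$. We have
\[
\|A^{(n)}_{ij}\|_2\le\|a\|_1\,n^{-|i-j|/2},\qquad i\ne j .
\]
These bounds tend to $0$, while $\|B^{(n)}\|_2\le\|B\|_2$. So for large $n$ the diagonal entries $A^{(n)}_{ii}$ have uniformly bounded inverses. The entries of $WA^{(n)}W^{-1}$ are $n^{(i-j)/2}A^{(n)}_{ij}$. This operator is therefore a uniformly bounded lower triangular $3\times3$ matrix with diagonal $(A^{(n)}_{ii})$, plus an error of norm $O(1/n)$. Hence it has a uniformly bounded inverse for large $n$. For each of the finitely many remaining $n$, it is similar to $A^{(n)}$ and so is invertible. The same argument applies to $W^{-1}AW$, and the claim follows.

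The inverses are $WBW^{-1}$ and $W^{-1}BW$. The spaces $\ell^2(\bigcup_nX_{n,m})$, $m\in\Z$, are separable and infinite-dimensional, so Theorem~\ref{thm:wiener} applies to both inverses. Combining the two bounds, we find $b\in\ell^1(\Z)$ such that the block of $B$ belonging to $X_{n,m}$ and $X_{n,m'}$ has norm at most
\begin{equation}\label{eq:blocks}
b(m-m')\,\theta(N,N').
\end{equation}

\emph{(3) The entries of $B$.} Each entry in column $k$ of $T_0$ has modulus at most $\|a\|_1/N_k$, and the absolute column sum is at most $\|a\|_1$. So $\|T_0\delta_k\|_2\le\|a\|_1N_k^{-1/2}$, and
\[
|(D_0)_{k,k}|\ge\|B\|_2^{-1}-\|a\|_1N_k^{-1/2}.
\]
This is bounded away from $0$ once $N_k$ exceeds some $N_*$. For $N_k\le N_*$, we replace $(D_0)_{k,k}$ by $1$ and move the difference into $T_0$. This increases $a(0)$ by at most $(d+1)N_*$. We obtain $A=D+T$, where $D$ is diagonal, bounded and boundedly invertible, and $T$ has an envelope $(0,a_1)$. Applying the resolvent identity twice gives
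\[
B=D^{-1}-D^{-1}TD^{-1}+D^{-1}(TBT)D^{-1}.
\]
So it suffices to show that $TBT\in\E$.

Let $n_k=n_l=n$. The restriction of row $k$ of $T$ to $X_{n,m}$ has $\ell^2$-norm at most $a_1(m_k-m)\,N_k^{-1/2}\,\theta(N_k,N)$. The restriction of column $l$ of $T$ to $X_{n,m'}$ has $\ell^2$-norm at most $a_1(m'-m_l)\,N_l^{-1/2}\,\theta(N',N_l)$. We combine these bounds with \eqref{eq:blocks} and sum over $m$ and $m'$ to get
\[
|(TBT)_{k,l}|\le(a_1*b*a_1)(m_k-m_l)\,\frac{\theta(N_k,N_l)}{\sqrt{N_kN_l}}=\frac{(a_1*b*a_1)(m_k-m_l)}{\max\{N_k,N_l\}} .
\]
The entries with $n_k\ne n_l$ vanish. Hence $TBT\in\E$, and therefore $B\in\E$.
\end{proof}

\end{document}
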